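\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{asn}[thm]{\bf Assumption}
\newtheorem{rem}[thm]{\bf Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{The Rate Region and the Critical Noise Moment for Stabilization of Multi-Sensor Linear Systems under Fixed-Rate Information Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when a linear system driven by unbounded noise can be stabilized by sensors that report to a controller over separate fixed-rate noiseless channels. The condition is one strict inequality for each group of sensors without which some unstable direction is invisible. No assumption is made on the Jordan form, and no feedback link to the sensors is used. When the inequalities hold, we construct a policy with bounded moments, a unique invariant distribution and geometric convergence. When one fails, even with equality, the state diverges in probability under every policy. We also identify how much integrability the plant noise $w$ needs. For an explicit $\theta^*\in[0,1)$, finiteness of the $p$-th moment of $|w|\log^\theta(2+|w|)$ guarantees a bounded $p$-th moment of the state if $\theta>\theta^*$, and does not if $\theta<\theta^*$.
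\end{abstract}

\section{Introduction}

\subsection{Problem Statement}

We study the plant and sensors
\begin{align} x_{t+1}=Ax_t+Bu_t+w_t,\qquad y^j_t=C^jx_t+v^j_t,\qquad 1\le j\le M, \label{eq:system}\end{align}
with state $x_t\in\R^n$. Write $v_t=(v^1_t,\dots,v^M_t)$. The following is assumed throughout.

\begin{asn} The pair $(A,B)$ is stabilizable. Each of $\{w_t\}$ and $\{v_t\}$ is i.i.d., and these two sequences and $x_0$ are mutually independent. \end{asn}

At time $t$, sensor $j$ sends a symbol $q^j_t\in\{1,\dots,N^j_t\}$ to the controller. The alphabet sizes are prescribed and periodic in $t$; in particular, they may be constant. The rate $R_j$ is the mean of $\log_2N^j_t$ over a period.

\textbf{Information structure.} In a \emph{policy without feedback}, $q^j_t$ is a function of $y^j_0,\dots,y^j_t$, and $u_t$ is a function of the symbols sent up to time $t$. In a \emph{policy with feedback}, every sensor may also use the symbols sent by all sensors before time $t$. Our construction is of the first kind, and our converses apply to both.

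\subsection{Notation}

Logarithms are to base $2$, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the operator norm. No transposes occur, so $A^T$ is a power of $A$. We put $\psi_\theta(r)=r\log^\theta(2+r)$.

Let $\R^n=E^+\oplus E^-$ be the $A$-invariant splitting into eigenvalues with $|\lambda|\ge1$ and with $|\lambda|<1$. To avoid trivialities, suppose $E^+\ne\{0\}$. The unobservable subspace of sensor $j$ is $\mathcal N^j=\bigcap_{i=0}^{n-1}\ker(C^jA^i)$. For $S\subseteq\{1,\dots,M\}$ define
$$V_S=E^+\cap\bigcap_{j\notin S}\mathcal N^j,\qquad A_S=A|_{V_S},\qquad h(S)=\log|\det A_S|,\qquad R(S)=\sum_{j\in S}R_j,$$
with $h(S)=0$ if $V_S=\{0\}$. We call $S$ a \emph{cut} if $V_S\ne\{0\}$, and then $\rho(S)$ denotes the spectral radius of $A_S$. The central condition is
\begin{align} R(S)>h(S)\quad\text{for every cut }S. \label{eq:cut}\end{align}
It includes joint detectability, since it forbids $S=\emptyset$ from being a cut. Under \eqref{eq:cut} we set
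\begin{align} \theta^*=\max_{S\text{ a cut}}\frac{\log\rho(S)}{R(S)}. \label{eq:theta}\end{align}
As $0\le\log\rho(S)\le h(S)$, we have $0\le\theta^*<1$.

\subsection{Brief Literature Review}

For one sensor the critical rate is $R_{\min}=\sum_{|\lambda_i|>1}\log|\lambda_i|$; see \cite{WB}, \cite{TM} and \cite{NE}. Unbounded noise calls for zooming quantizers, which go back to \cite{BL}. Nair and Evans \cite{NE} obtained mean-square stability with time-varying rates when the noise has $2+\epsilon$ moments. Fixed-rate schemes with an invariant distribution were given in \cite{Y} and \cite{YM}. Kostina, Peres, Ranade and Sellke \cite{KPRS} proved that $\lfloor a\rfloor+1$ symbols are necessary and sufficient for a scalar plant with gain $a\ge1$, and extended this to vector plants with one encoder. They bound the $p$-th moment of the state when the noise has a moment of some order larger than $p$. A related deterministic fact is that finite rates exclude a finite $\ell_p$ gain \cite{Martins}.

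For several sensors, inequalities of the type \eqref{eq:cut} appear in Tatikonda \cite{Tat} and in Matveev and Savkin \cite{MS}, \cite{MSbook}. The sufficiency theorem of \cite{MS} concerns noise-free plants and has an additional structural hypothesis. Binning is used for decentralized stabilization in \cite{YB}. Uniform stabilizability over networks is characterized up to boundary points in \cite{NE07}, and \cite{LTK} gives rate lower bounds for multi-sensor LQG control.

The closest work is that of Johnston and Y\"uksel \cite{JY}, who treat \eqref{eq:system} with Gaussian noise and, in the journal version, with more general unbounded noise. Their policy approaches the total rate $R_{\min}$ and gives an invariant distribution and a finite moment for the sampled state. It uses a feedback link to the sensors. It also requires that the eigenspace of each Jordan block be observed by a single sensor, or else that the eigenvalues be suitably ordered. For general systems they give a total rate that can exceed $R_{\min}$.

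\subsection{Contributions}

\begin{itemize}
\item We remove both the structural assumption and the feedback link from the main theorem of \cite{JY}. We obtain the whole region of rate vectors, boundary included, and not only the least total rate.
\item We find the critical logarithmic moment of the plant noise. To our knowledge this is new even for scalar plants: it weakens the moment hypothesis of \cite{KPRS} for i.i.d.\ noise, and shows that a finite $p$-th moment alone is not enough. The observation noise needs only a moment of some positive order.
\item We control the state at all times, and the convergence to equilibrium is geometric.
\end{itemize}

Three ideas are borrowed. Linear binning comes from distributed source coding \cite{SW}, \cite{Cs}. The controller reaches the sensors by signalling through the plant, as in Sahai and Mitter \cite{SM}. The stability analysis uses drift at random times, as in \cite{YM} and \cite{JY}. The main new ingredient is a procedure by which the sensors that see a large disturbance pool their rates to report its order of magnitude, without risking a large overestimate.

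Section \ref{sec:suff} states the main result, describes the policy and proves the result from a sequence of lemmas. Section \ref{sec:nec} contains the converses. The lemmas are proved in the Appendix.

\section{Stabilization of Multi-Sensor Systems}\label{sec:suff}

\subsection{Main Result}

\begin{thm}\label{Main}
Suppose that \eqref{eq:cut} holds. Let $p>0$ and $\theta>\theta^*$; the choice $\theta=1$ is always allowed. Assume that
$$\E[\psi_\theta(|w_0|)^p]<\infty,\qquad \E[\psi_\theta(|x_0|)^p]<\infty,\qquad \E[|v_0|^\alpha]<\infty\ \text{ for some }\alpha>0.$$
Then there is a policy without feedback, with some period $T$, such that the following hold.
\begin{enumerate}[(a)]
\item $\sup_t\E[|x_t|^p]<\infty$.
\item Suppose also that $w_0$ has a density which is bounded away from zero on bounded sets. Then $x_{sT}$, together with the memories of the sensors and the controller, is a Markov chain with a unique invariant distribution. Moreover, there are probability measures $\pi_0,\dots,\pi_{T-1}$ with finite $p$-th moments, and constants $K<\infty$ and $\lambda_1>1$, such that
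$$\Big|\E[g(x_{sT+i})]-\int g\,d\pi_i\Big|\le K\lambda_1^{-s}$$
for all $s\ge0$, $0\le i<T$ and all measurable $g$ with $|g(x)|\le1+|x|^p$.
\end{enumerate}
\end{thm}

Theorems \ref{Converse} and \ref{Sharp} below show that \eqref{eq:cut} is necessary and that $\theta^*$ cannot be lowered. Informally, a disturbance of size $r$ in $V_S$ cannot be countered before the controller knows $\log r$. Reporting that number takes about $\log\log r/R(S)$ stages, during which the state can grow by the factor $(\log r)^{\log\rho(S)/R(S)}$.

\begin{cor}\label{SumRate}
Let $w_t$, $v_t$ and $x_0$ be Gaussian, with $w_t$ nondegenerate, and let $p>0$. A policy satisfying (a) and (b) exists if and only if \eqref{eq:cut} holds, whether or not feedback is allowed. For every jointly detectable system, the infimum of $\sum_jR_j$ over the stabilizing rates is $R_{\min}$.
\end{cor}

\begin{rem}
Let $A=aI$ on $\R^2$ with $a>1$, and let three sensors measure $x^1$, $x^2$ and $x^1+x^2$ (cf.\ \cite{MS}). Then \eqref{eq:cut} reads $R_i+R_j>\log a$ for $i\ne j$ and $R_1+R_2+R_3>2\log a$. With one bit per sensor per stage, the plant can be stabilized exactly when $a<2\sqrt2$, and $\theta^*=\frac12\log a$. For a scalar plant with gain $a\ge1$ and $N>a$ symbols, $\theta^*=\log a/\log N$.
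\end{rem}

\subsection{Coding and Control Policy}\label{sec:policy}

We first discard the sensors with $R_j=0$ and those with $E^+\subseteq\mathcal N^j$. For a set $S$ of remaining sensors, the new $V_S$ is the old $V_{S\cup S_0}$, where $S_0=\{j:R_j=0\}$. Hence \eqref{eq:cut} is preserved and $\theta^*$ does not increase.

Choose a matrix $P_j$ of full row rank $d_j\ge1$ with kernel $\mathcal N^j+E^-$ and $\|P_j\|\le1$. Then $P_jA=D_jP_j$ for an invertible matrix $D_j$, and $E^+\cap\ker P_j=E^+\cap\mathcal N^j$. By equivalence of norms on $E^+/V_S$, there is a $K_P$ with
\begin{align}\operatorname{dist}(x,V_S)\le K_P\max_{j\notin S}|P_jx|,\qquad x\in E^+. \label{eq:dist}\end{align}
For $S=\emptyset$ the left side is $|x|$.

\textbf{Parameters.} We may assume $\theta\le1$. Put $\psi=\psi_\theta$ and $\epsilon=(\theta-\theta^*)/4$. Fix $\eta\in(0,1/2)$ so small that $(1-\eta)R(S)>h(S)$ for all $S\neq\emptyset$, and $\theta^*/(1-2\eta)<\theta^*+\epsilon$. For a multiple $T$ of the channel period, let
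$$F=A^T|_{E^+},\qquad L=T^2,\qquad r_j=\lfloor(1-\eta)TR_j\rfloor,\qquad r(S)=\sum_{j\in S}r_j.$$
Three large parameters are chosen in this order: $T$, an integer $\mu_0\ge100$, and a number $X_*$. Unless stated otherwise, $K$ denotes a constant which may change from line to line and may depend on $T$, but not on $\mu_0$ or $X_*$.

\emph{Block} $s$ consists of the stages $sT,\dots,sT+T-1$. Write $x_{sT}=x^+_s+x^-_s$ with $x_s^\pm\in E^\pm$. The policy is built from three lemmas.

\begin{lem}\label{Block}
For large $T$, each block can be operated without feedback as follows. The controller picks an amplitude $a_s\in\R$. Sensor $j$ then obtains readings $z^j_s\in\R^{d_j}$ and $a^j_s\in\R$, and sends a header of $\lceil\log(L+2)\rceil+1$ bits and a payload of $r_j$ bits. After receiving these, the controller picks $\hat x_s\in E^+$. There are i.i.d.\ variables $\xi_s\ge2$, determined by the noise in block $s$, such that $\E[\psi(\xi_s)^p]<\infty$ and
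\begin{align} |x^+_{s+1}-F(x^+_s-\hat x_s)|\le\xi_s,\qquad |z^j_s-P_jx^+_s|\le\xi_s,\qquad |a^j_s-a_s|\le\xi_s. \label{eq:block}\end{align}
With $H_s=|x_s^+|+|a_s|+|\hat x_s|+\xi_s$ and $G_s=H_s+|x^-_s|$, we also have
\begin{align} |x^-_{s+1}|\le\tfrac14|x^-_s|+KH_s,\qquad |x_t|\le KG_s\ \text{ for $t$ in block $s$}. \label{eq:stable}\end{align}
\end{lem}

\begin{lem}\label{Quantizer}
For large $T$ there are $\delta\in(0,1/4]$, encoders $\mathcal E_j:\R^{d_j}\to\{0,1\}^{r_j}$, and a decoder $\mathcal D$ with values in the unit ball of $E^+$, such that
$$\big|F\big(x-\mathcal D(\mathcal E_1(z^1),\dots,\mathcal E_M(z^M))\big)\big|\le\tfrac14$$
whenever $x\in E^+$, $|x|\le1$ and $|z^j-P_jx|\le\delta$ for all $j$.
\end{lem}

\begin{lem}\label{Max}
Suppose that sensor $j$ holds an integer $k_j\in[0,2^b]$. In each exchange it sends $r_j\ge1$ bits, knowing the messages of all sensors in earlier exchanges. For large $b$, there is a protocol whose messages determine $k=\max_jk_j$ within
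$$b/r(S)+K\sqrt b\le 2b$$
exchanges, where $S=\{j:k_j\ge k-b^2\}$. The set $S$ is not known in advance.
\end{lem}

\textbf{Registers.} Define the \emph{levels} $\mu_0<\mu_1<\cdots$ by $\mu_{c+1}=\lceil1.05\mu_c\rceil$, so that $1.05\le\mu_{c+1}/\mu_c\le1.06$. Let
$$\kappa(z)=\min\{c\ge0:|z|^{1.01}\le2^{\mu_c}\}.$$
Sensor $j$ keeps a register $c^j_s$, with $c^j_0=0$. In every block it sets $c^j_{s+1}$ equal to the integer in $[c^j_s-1,c^j_s+L]$ nearest to $\kappa(z^j_s)$, and it reports the increment in the header. The controller therefore knows all registers exactly, whatever the noise.

Put $c_s=\max_jc^j_s$ and $Z_s=2^{\mu_{c_s}/1.08}$. We have $c^j_{s+1}\le\max\{c^j_s-1,\kappa(z^j_s)\}$. Also, $2^{\mu_{\kappa(z)}}\le|z|^{1.08}$ when $\kappa(z)>0$. Hence
\begin{align} Z_{s+1}\le\max\{Z_s^{0.96},\ |x^+_s|+\xi_s,\ 2^{\mu_0}\}. \label{eq:Z}\end{align}

\textbf{Tests and rounds.} Each block is either a \emph{test} or part of a \emph{round}, and block $0$ is a test. The controller issues a command in each block, and every command has a level.

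In a test, the command is ``test'', its level is $\mu=\mu_{c_s}$, and $\hat x_s=0$. The test is \emph{passed} if $c_s>0$ and the last header bit of every sensor equals $1$. If it is not passed, the next block is a test. If it is passed, a round at level $\mu$ begins. With $b=\lceil\log\mu\rceil$, the round has two phases.
\begin{enumerate}
\item \emph{Search.} The protocol of Lemma \ref{Max} is run on the payloads, one exchange per block, with $\hat x_s=0$. It ends with an integer $k\in[\mu/2,\mu]$. If the messages do not produce such a value within $2b$ blocks, the search ends with $k=\mu$.
\item \emph{Zoom.} One block is used for each of the exponents $e=k+\lceil(\theta^*+\epsilon)b\rceil,\dots,k-2b$, in decreasing order. In that block, $\hat x_s$ is $2^e$ times the output of $\mathcal D$ on the payloads.
\end{enumerate}
The block after the round is a test. Within a round, the command has level $\mu$ and consists of the list of all payloads received since the round began. This list determines the phase and the exponent.

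\textbf{Signalling.} A round has at most $6b$ blocks, so there are at most $\mu^K$ commands of level $\mu$. For large $\mu_0$ we can thus give each command of level $\mu$ an amplitude in $[2^{\mu/2},2^{\mu/2+1}]$, at distance at least $3\cdot2^{\mu/4}$ from the amplitude of every other command of any level. The controller takes $a_s$ to be the amplitude of its command.

Sensor $j$ reads the command whose amplitude is nearest to $a^j_s$. Let $\hat\mu$ be the level of that command. By \eqref{eq:block},
\begin{align} \text{the command is read correctly if }\xi_s\le2^{\mu/4},\qquad\text{and always }\ 2^{\hat\mu/2}\le2^{\mu/2+1}+2\xi_s. \label{eq:read}\end{align}

\textbf{Sensor actions.} The last header bit is $1$ exactly when $|z^j_s|\le2^{\hat\mu}$. The rest depends on the command that was read.
\begin{itemize}
\item On ``test'', the sensor stores $k_j=\lceil\log\max\{2^{\hat\mu/2},|z^j_s|\}\rceil$.
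\item On a search command, it sends its next protocol message for the stored $k_j$.
\item On a zoom command with exponent $e$, it sends $\mathcal E_j(2^{-e}z^j_s)$.
\end{itemize}
Initially $k_j=0$. Any payload not defined by these rules is zero.

\subsection{Outline of Proof for Theorem \ref{Main}}

Let $\Phi_s$ consist of $x_{sT}$, the registers, the stored integers and the command for block $s$. This is a time-homogeneous Markov chain on the product of $\R^n$ with a countable set. We call $\Phi_s$ a \emph{test state} if block $s$ is a test. The first step is a deterministic estimate for one round.

\begin{lem}\label{Round}
Let $\mu_0$ be large. Suppose that block $0$ is a test passed at level $\mu$, and that the round occupies blocks $1,\dots,m-1$. Put $\Xi=\max_{s<m}\xi_s$.
\begin{enumerate}[(a)]
\item The quantities $H_0,\dots,H_{m-1}$ and $|x^+_m|$ are at most $\mu^K(|x^+_0|+2^\mu+\Xi)$.
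\item If $\Xi\le2^{\mu/4}$, then the output $k$ of the search satisfies $2^k\le2(|x_0^+|+2^{\mu/2})$, and
$$\max_{s<m}H_s\le K2^kk^{\theta^*+\epsilon},\qquad \max\{|x^+_{m-1}|,|x^+_m|\}\le2^k/k^2.$$
\end{enumerate}
\end{lem}

Next we group blocks into \emph{epochs}, which are used only in the analysis. Let $Y_s=\max\{|x^+_s|,Z_s\}$. Starting from any test state $\Phi_0$, put
$$X=\max\{Y_0,X_*\},\qquad \nu_0=\lceil L^{-1}\log_{1.05}\log X\rceil+1.$$
Let $s_0$ be the first test which is passed, or has $\xi_{s_0}>X^{0.1}$, or has $s_0=\nu_0-1$. The epoch consists of the tests $0,\dots,s_0$, together with the ensuing round if test $s_0$ is passed. Its length $\nu\geq 1$ is a stopping time, and $\Phi_\nu$ is a test state.

\begin{lem}\label{Epoch}
There is a constant $K_1$ such that, for large $X_*$, we have $\nu\le\nu_1:=K_1\log\log X$. With $\Xi=\max_{s<\nu_1}\xi_s$,
$$Y_\nu\le\frac{X}{\log X}+X^{0.99}\,\Xi,\qquad \max_{s<\nu}H_s\le X(\log X)^{\theta-\epsilon}+X^{0.99}\,\Xi.$$
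\end{lem}

Define $W(\Phi_s)=\psi(Y_s)^p+|x^-_s|^p$. Let $\mathcal C$ be the set of test states with $W\le K_2$.

\begin{lem}\label{Drift}
There are $\lambda>1$, $\gamma>0$ and $K_0<\infty$ such that, for all large $K_2$ and every test state $\Phi_0$,
\begin{align} \E\Big[\lambda^\nu W(\Phi_\nu)+\gamma\sum_{s<\nu}\lambda^sG_s^p\ \Big|\ \Phi_0\Big]\le W(\Phi_0)+K_01_{\{\Phi_0\in\mathcal C\}}. \label{eq:drift}\end{align}
\end{lem}

\begin{lem}\label{Small}
Under the density hypothesis of Theorem \ref{Main}(b), for large $\mu_0$ and $K_2$, there is a nonzero measure $\varphi$ on $\mathcal C$ with the following property. For every sufficiently large $m$ there is a $\gamma_m>0$ such that $\Prob(\Phi_m\in\cdot\mid\Phi_0=\phi)\ge\gamma_m\varphi$ for all $\phi\in\mathcal C$.
\end{lem}

\textbf{Proof of Theorem \ref{Main}:} Let $0=\tau_0<\tau_1<\cdots$ be the starting times of the successive epochs. The hypothesis on $x_0$ gives $\E[W(\Phi_0)]<\infty$.

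(a) Fix $s$ and put $U_z=\E[1_{\{\tau_z\le s\}}\lambda^{\tau_z}W(\Phi_{\tau_z})]$. Applying \eqref{eq:drift} at $\tau_z$ on the event $\{\tau_z\le s\}$ gives
$$U_{z+1}+\gamma\lambda^s\,\E[G_s^p1_{\{\tau_z\le s<\tau_{z+1}\}}]\le U_z+K_0\E[\lambda^{\tau_z}1_{\{\tau_z\le s\}}].$$
Sum over $0\le z\le s$. Since the $\tau_z$ are distinct integers,
$$\gamma\lambda^s\,\E[G_s^p]\le\E[W(\Phi_0)]+K_0\frac{\lambda^{s+1}}{\lambda-1}.$$
Thus $\sup_s\E[G_s^p]<\infty$, and (a) follows from \eqref{eq:stable}.

(b) Put $f(\phi)=\E[G_0^p\mid\Phi_0=\phi]\ge1$. In \eqref{eq:drift} we may replace $G_s^p$ by $f(\Phi_s)$, because the event $\{s<\nu\}$ is determined before block $s$. Let $\tau_{\mathcal C}=\min\{s\ge1:\Phi_s\in\mathcal C\}$. Iterating \eqref{eq:drift} up to the first $z\ge1$ with $\Phi_{\tau_z}\in\mathcal C$, we get for every test state $\phi$
\begin{align}\gamma\,\E\Big[\sum_{s<\tau_{\mathcal C}}\lambda^sf(\Phi_s)\ \Big|\ \Phi_0=\phi\Big]\le W(\phi)+K_0. \label{eq:return}\end{align}
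Every round ends, so $\mathcal C$ is reached almost surely from every state. By Lemma \ref{Small}, the chain is irreducible and aperiodic and $\mathcal C$ is small.

Theorem \ref{MT} now gives a unique invariant distribution $\pi$, and convergence to it in $f$-norm with error at most a constant times $\lambda_1^{-s}(W(\Phi_0)+K_0)$. Let $\pi_i$ be the law of $x_i$ when $\Phi_0$ has law $\pi$. For $|g|\le1+|\cdot|^p$, the function $\phi\mapsto\E[g(x_i)\mid\Phi_0=\phi]$ is bounded in absolute value by $Kf$, by \eqref{eq:stable}. Averaging over $\Phi_0$ completes the proof. \done

\section{Necessary Conditions}\label{sec:nec}

\subsection{The Rate Region}

When a cut has $R(S)<h(S)$, instability follows from the usual volume count. At equality, the entropy arguments of \cite{NE} and \cite{KPRS} exclude bounded moments for one sensor. The next result excludes even tightness, for any number of sensors.

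\begin{thm}\label{Converse}
Suppose that $w_0$ has a density and that $R(S)\le h(S)$ for some cut $S$. Then under every policy, with or without feedback, $\Prob(|x_t|\le r)\to0$ as $t\to\infty$, for every $r$.
\end{thm}

\textbf{Proof of Theorem \ref{Converse}:} Let $\Pi$ be the orthogonal projection onto $V_S$, let $\Pi'=I-\Pi$, and put $d=|\det A_S|$. We condition on the $\sigma$-field $\mathcal G$ generated by $x_0$, all $v_t$ and all $\Pi'w_t$. Given $\mathcal G$, the vectors $\Pi w_t$ are independent and have densities $g_t$ on $V_S$. Here $g_t$ depends only on $\Pi'w_t$.

Let $m_t$ be the list of symbols sent by $S$ before time $t$. It takes at most $K2^{tR(S)}\le Kd^t$ values. The space $V_S$ is $A$-invariant, and $C^jV_S=\{0\}$ for $j\notin S$. By induction, given $\mathcal G$, the vector $\Pi'x_t$ and the symbols $q^j_t$ with $j\notin S$ are functions of $m_t$, and $u_t$ is a function of $m_{t+1}$. Therefore
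$$\Pi x_{t+1}=A_S\Pi x_t+\beta_t(m_{t+1})+\Pi w_t$$
for some $\mathcal G$-measurable maps $\beta_t$.

Fix $H<\infty$ and let $\Omega_H=\{g_0(\Pi w_0)\le H\}$. For $t\ge1$, let $f_{t,m}$ be the conditional sub-probability density of $\Pi x_t$ on $\Omega_H\cap\{m_t=m\}$. Let $\tilde f_{t+1,m}$ be that of $\Pi x_{t+1}-\Pi w_t$ on $\Omega_H\cap\{m_{t+1}=m\}$. Put
$$I_t=d^t\sum_m\|f_{t,m}\|_2^2,$$
so that $I_1\le dH$. The $\tilde f_{t+1,m}$ are obtained by splitting each $f_{t,m}$ into nonnegative parts and applying affine maps with linear part $A_S$. Splitting does not increase the sum of squared $L^2$ norms, and the affine maps divide it by $d$. Hence $d^{t+1}\sum_m\|\tilde f_{t+1,m}\|_2^2\le I_t$. Moreover, $f_{t+1,m}=\tilde f_{t+1,m}*g_t$.

Fix $\sigma>0$. Let $\hat g_t$ be the characteristic function of $g_t$, and let $\iota_t=\inf_{|\omega|\ge\sigma}(1-|\hat g_t(\omega)|^2)$. The $\iota_t$ are identically distributed, and they are positive because $g_t$ is a density. Let $\mathsf H$ be the orthogonal projection of $L^2(V_S)$ onto the frequencies $|\omega|\ge\sigma$, and put $J_t=d^t\sum_m\|\mathsf Hf_{t,m}\|_2^2\le I_t$. Plancherel's theorem gives
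$$I_t-I_{t+1}\ge\iota_tJ_{t+1}.$$
Thus $I_t$ is nonincreasing, its decrements tend to zero, and $J_t\to0$ in probability.

Let $\chi$ be the indicator of the ball of radius $r$ in $V_S$. The Cauchy--Schwarz inequality, in $L^2$ and then in $m$, gives
$$\Prob(\Omega_H\cap\{|\Pi x_t|\le r\}\mid\mathcal G)=\sum_m\langle f_{t,m},\chi\rangle\le K\big(\sqrt{dH}\,\|\chi-\mathsf H\chi\|_2+\sqrt{J_t}\,\|\chi\|_2\big).$$
Take expectations and let $t\to\infty$, using $J_t\le dH$. Next let $\sigma\to0$, so that $\|\chi-\mathsf H\chi\|_2\to0$. Finally let $H\to\infty$, so that $\Prob(\Omega_H)\to1$. \done

\textbf{Proof of Corollary \ref{SumRate}:} The first claim combines Theorems \ref{Main} and \ref{Converse}. The full set of sensors is a cut with $h=R_{\min}$, which gives the lower bound on the total rate.

For the upper bound, note that $V_S\cap V_{S'}=V_{S\cap S'}$ and $V_S+V_{S'}\subseteq V_{S\cup S'}$. As all eigenvalues on $E^+$ have modulus at least one,
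$$h(S)+h(S')\le h(S\cup S')+h(S\cap S').$$
Let $S_j=\{1,\dots,j\}$ for $0\le j\le M$. For $j\in S$, this inequality gives
$$h(S\cap S_j)-h(S\cap S_{j-1})\le h(S_j)-h(S_{j-1}).$$
Summing over $j\in S$ shows that any rates with $R_j>h(S_j)-h(S_{j-1})$ satisfy \eqref{eq:cut}. These thresholds add up to $R_{\min}$, and periodic alphabets can approach them arbitrarily closely. \done

\subsection{The Moment Condition}

\begin{thm}\label{Sharp}
Let $p>0$ and $\theta\ge0$. Suppose that $\sup_i\|A_S^i\|2^{-i\theta R(S)}=\infty$ for some cut $S$. Then there is a symmetric law for $w_0$, with a continuous positive density and $\E[\psi_\theta(|w_0|)^p]<\infty$, such that $\sup_t\E[|x_t|^p]=\infty$ under every policy, with or without feedback.
\end{thm}

Under \eqref{eq:cut}, the hypothesis holds for every $\theta<\theta^*$. It also holds at $\theta=\theta^*$ if, for a cut attaining \eqref{eq:theta}, $A_S$ has a nontrivial Jordan block of modulus $\rho(S)$. Hence the condition $\theta>\theta^*$ in Theorem \ref{Main} cannot be replaced by $\theta\ge\theta^*$.

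\textbf{Proof of Theorem \ref{Sharp}:} Choose $\zeta\in V_S$ and $i_1<i_2<\cdots$ such that $|A^{i_l}\zeta|^p\ge4^l2^{pi_l\theta R(S)}$. Let $n_l\le K2^{i_lR(S)}$ be the number of symbol strings that $S$ can send at times $1,\dots,i_l$.

Define a random variable $J$ as follows. For each $l\geq 1$ and each integer $k\in(n_l,3n_l]$, assign mass $2^{-l-1}n_l^{-1-p\theta}4^{-pk}$ to the value $4^k$. Put the remaining mass at $0$. Then $\E[\psi_\theta(J)^p]\le K\sum_l2^{-l}<\infty$. Let $w_t=\omega_t\pm J_t\zeta$, where $\omega_t$ is standard Gaussian, the sign is fair, $J_t$ is distributed as $J$, and all of these are independent.

Fix $l$ and condition on everything except $J_0$. The variable $J_0$ affects the sensors outside $S$ only through the symbols of $S$, as in the previous proof. Hence
$$x_{i_l+1}=\pm J_0A^{i_l}\zeta+y,$$
where $y$ takes at most $n_l$ values as $J_0$ varies. The open balls with centres $\mp4^kA^{i_l}\zeta$ and radii $4^k|A^{i_l}\zeta|/2$ are pairwise disjoint. So at least $n_l$ of the $2n_l$ integers $k\in(n_l,3n_l]$ have a ball containing no value of $y$. For these $k$, the value $J_0=4^k$ forces $|x_{i_l+1}|\ge4^k|A^{i_l}\zeta|/2$. Therefore
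$$\E[|x_{i_l+1}|^p]\ge2^{-l-1-p}n_l^{-p\theta}|A^{i_l}\zeta|^p\ge2^l/K,$$
which is unbounded in $l$. \done

\section{Conclusion}

The inequalities \eqref{eq:cut} describe the fixed-rate stabilizability region of a general multi-sensor system, and feedback to the sensors does not enlarge this region. Inside it, the number $\theta^*$ separates the logarithmic moment conditions that guarantee moment stability from those that do not.

One borderline case remains open: $\theta=\theta^*$ when the critical eigenvalues are semisimple. Theorem \ref{Sharp} concerns the worst noise law with a given moment, and we do not characterize the individual laws that can be stabilized. We have also not tried to make the period or the constants small.

\section{Appendix}

\subsection{Supporting Results for Section \ref{sec:policy}}

\textbf{Proof of Lemma \ref{Block}:} Suppose that the input is zero for $n$ stages starting at time $t$. Since $\mathcal N^j\subseteq\ker P_j$, a linear function of the observations of sensor $j$ in these stages equals $P_jx_t$ plus a linear function of the noise in these stages.

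Fix an odd $\ell$ with $\alpha(\ell+1)/2>p$. If the input is zero for $\ell n$ stages, the sensor obtains $\ell$ estimates of $P_jx_t$, one from each stretch of $n$ stages, after multiplying by powers of $D_j^{-n}$. The $i$-th error is at most $K(\bar w+\bar v_i)$. Here $\bar w$ is the largest norm of the plant noise in the window, and $\bar v_i$ is the largest norm of the observation noise in the $i$-th stretch.

A \emph{reading} is the coordinatewise median of these estimates. Its error is at most $K(\bar w+\operatorname{med}_i\bar v_i)$. By independence and Markov's inequality,
$$\Prob(\operatorname{med}_i\bar v_i>r)\le Kr^{-\alpha(\ell+1)/2},$$
so $\E[\psi(\operatorname{med}_i\bar v_i)^p]<\infty$.

By stabilizability, $n$ inputs can add any prescribed vector to the $E^+$ component of the state, and they can be chosen linear in that vector. Fix $\zeta\in E^+$ with $P_j\zeta\ne0$ for all $j$. A block is divided into five consecutive parts.
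\begin{enumerate}
\item For $\ell n$ stages the input is zero, and sensor $j$ takes the reading $z^j_s$.
\item In $n$ stages the controller adds $a_s\zeta$ to the $E^+$ component.
\item For $\ell n$ stages the input is zero, and the sensor takes a second reading. Subtracting $D_j^{(\ell+1)n}z^j_s$ leaves $a_sP_j\zeta$ plus noise, from which it gets $a^j_s$.
\item Until $n$ stages before the end of the block, the input is zero and the messages are sent. Sensor $j$ has $TR_j-O(1)$ bits available as $T\to\infty$, which is enough for large $T$.
\item In the last $n$ stages the controller cancels the effect of part 2 on $x^+_{s+1}$ and adds $-F\hat x_s$.
\end{enumerate}
Let $\xi_s$ be $2$ plus a large multiple of the sum of three terms: the largest norm of the plant noise in the block, and the two medians. Then \eqref{eq:block} holds. All inputs are at most $K(|a_s|+|\hat x_s|)$, and $\|A^T|_{E^-}\|\le1/4$ for large $T$. This gives \eqref{eq:stable}. \done

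\textbf{Proof of Lemma \ref{Quantizer}:} In this proof, $K$ does not depend on $T$. Put $\Gamma=16nK_P$, and let $Q_j(z)$ be an integer vector nearest to $\Gamma D_j^Tz$. Choose $\delta\le1/4$ with $\Gamma\|D_j^T\|\delta\le1$ for all $j$. For $x$ and $z^j$ as in the statement,
$$|Q_j(z^j)-\Gamma P_jFx|\le2n.$$
Let $\mathcal Q$ be the set of tuples $(Q_j(z^j))_j$ that arise in this way. If $x$ and $x'$ give the same tuple, then $|F(x-x')|\le4nK_P/\Gamma=1/4$ by \eqref{eq:dist}. It therefore suffices to find encoders whose outputs determine the tuple in $\mathcal Q$.

We count the differences $m=(m_j)_j\in\mathcal Q-\mathcal Q$ with a given support $S=\{j:m_j\ne0\}\ne\emptyset$. Let $m$ come from $x$ and $x'$, and put $y=\Gamma F(x-x')$. Then $|m_j-P_jy|\le4n$ for all $j$. By \eqref{eq:dist}, $y$ is within $K$ of some $y'\in V_S$. The eigenvalues of $A$ on $E^+$ have modulus at least one, so $\|F^{-1}\|\le KT^n$. Hence $y'$ lies in the ellipsoid
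$$\{A_S^Tx'':x''\in V_S,\ |x''|\le KT^n\}.$$
For large $K$, this ellipsoid contains the unit ball of $V_S$. By comparison of volumes it is covered by at most $KT^{n^2}2^{Th(S)}$ unit balls. Each ball accounts for at most $K$ values of $m$. So there are at most $KT^{n^2}2^{Th(S)}$ differences with support $S$.

Take independent $\omega_j$ uniform on $[0,1)^{d_j}$. Let $\mathcal E_j(z)$ be the first $r_j$ binary digits of the fractional part of $\langle\omega_j,Q_j(z)\rangle$. If two tuples with difference $m$ have the same encoding, then $\langle\omega_j,m_j\rangle$ is within $2^{-r_j}$ of an integer for each $j\in S$. This event depends only on $m$, and its probability is at most $2^{M-r(S)}$. The probability of any collision is thus at most
$$K\sum_{S\ne\emptyset}T^{n^2}2^{Th(S)-r(S)},$$
which tends to $0$ by the choice of $\eta$. For large $T$, we fix $\omega_1,\dots,\omega_M$ with no collision. \done

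\textbf{Proof of Lemma \ref{Max}:} We first remove carries. Let $\Delta$ be the power of two in $[b^2,2b^2)$, and let $M'$ be the power of two in $(M,2M]$. In at most $K$ exchanges, each sensor sends $\lfloor k_j/\Delta\rfloor\bmod M'$. Since $M'>M$, there is a least $o\in\{0,\dots,M'-1\}$ such that no $k_j'=k_j+o\Delta$ has $\lfloor k'_j/\Delta\rfloor\equiv0\pmod{M'}$.

Let $k'=k+o\Delta$. Then $k'\bmod M'\Delta\ge\Delta$. So for $j\in S$, the binary expansions of $k'_j$ and $k'$ agree except in the last $\log(M'\Delta)$ places.

Write each $k_j'$ with $b+1$ bits. Cut these words into pieces of $\lceil\sqrt b\rceil$ bits, of which the most significant may be shorter. For large $b$, the sensors in $S$ agree with $k'$ on all pieces but the last.

We determine the pieces of $k'$ in order, from the most significant. A sensor is \emph{active} if its word agrees with $k'$ on the pieces found so far. The active set $S'$ will always be known to all sensors, and it always contains a maximizer. The next piece is found as follows.

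The active sensors divide its positions among themselves by a fixed rule, and each sends its own bits in its positions. For a piece of $l$ bits this takes $\lceil l/r(S')\rceil$ exchanges and produces a proposal. In one more exchange, each active sensor says whether its piece equals the proposal.

If all say yes, the proposal is the piece of $k'$, and $S'$ is unchanged. Otherwise the active sensors do not all hold the same piece. Each then sends its whole piece, in at most $\lceil\sqrt b\rceil$ exchanges. The largest is the piece of $k'$, and at least one sensor becomes inactive. This happens at most $M-1$ times.

There are at most $K\sqrt b$ pieces, and $S'\supseteq S$ while any piece but the last is being found. The total number of exchanges is therefore at most $b/r(S)+K\sqrt b$. \done

\subsection{Supporting Results for the Proof of Theorem \ref{Main}}

\textbf{Proof of Lemma \ref{Round}:} (a) Throughout, $|a_s|\le2^{\mu/2+1}$ and $|\hat x_s|\le2^{\mu+2b}$. Also, $m\le6b+1$ gives $(1+\|F\|)^m\le\mu^K$. Iterate \eqref{eq:block}.

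(b) By \eqref{eq:read}, all commands are read correctly. Since the test is passed, the stored integers lie in $[\mu/2,\mu]$, and the search returns $k=\max_jk_j$. The bound on $2^k$ follows from $|z^j_0|\le|x^+_0|+2^{\mu/4}$.

We have $|P_jx^+_0|\le2^{k_j}+\Xi\le2^{k_j+1}$. Let $S=\{j:k_j\ge k-b^2\}$. By \eqref{eq:dist},
$$|x^+_0|\le K2^k,\qquad \operatorname{dist}(x^+_0,V_S)\le K2^{k-b^2}.$$
By Lemma \ref{Max}, the first zoom block is some $s_1\le b/r(S)+K\sqrt b$. Before it, $\hat x_s=0$. Splitting $x_0^+$ into its projection on $V_S$ and a remainder, we get for $s\le s_1$
\begin{align}|x^+_s|\le K2^k\|A_S^{sT}\|+\mu^K\big(2^{k-b^2}+2^{\mu/4}\big). \label{eq:growth}\end{align}
The first term is absent if $S$ is not a cut.

The second term is at most $2^k$ for large $\mu_0$, because $b\ge\log\mu$ and $k\ge\mu/2$. For the first, we use $\|A_S^{sT}\|\le K(1+s)^n\rho(S)^{sT}$ and $r(S)\ge(1-2\eta)TR(S)$, valid for large $T$. These give
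$$\log\|A_S^{sT}\|\le\frac{\theta^*b}{1-2\eta}+K\sqrt b.$$
By the choice of $\eta$, \eqref{eq:growth} is at most $2^{k+(\theta^*+\epsilon)b}$ for large $\mu_0$.

Thus $|x^+_s|\le2^e$ in the first zoom block. Every exponent satisfies $e\ge\mu/2-2b$, so $\Xi\le\delta2^e$ for large $\mu_0$. If $|x^+_s|\le2^e$ in a zoom block, Lemma \ref{Quantizer} therefore gives
$$|x^+_{s+1}|\le2^e/4+\Xi\le2^{e-1}.$$
By induction, $|x^+_s|\le2^e$ in every zoom block, and both $|x^+_{m-1}|$ and $|x^+_m|$ are at most $2^{k-2b}$. The claims follow from $k\le2^b\le4k$ and $|a_s|\le2^{k+1}$. \done

\textbf{Proof of Lemma \ref{Epoch}:} All estimates below hold once $X_*$ is large. Let $\Lambda=1+\|F\|+\max_j\|D_j^{-T}\|$. As $T\to\infty$ we have $\log\Lambda=O(T)$, while $L=T^2$. So for large $T$,
$$\Lambda^{\nu_0}\le K(\log X)^\epsilon.$$
For $s<s_0$ we have $\xi_s\le X^{0.1}$ and $\hat x_s=0$. By \eqref{eq:block} and \eqref{eq:Z}, for $s\le s_0$,
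\begin{align}|x^+_s-F^sx^+_0|\le\Lambda^sX^{0.1},\qquad Y_s\le KX(\log X)^\epsilon. \label{eq:wait}\end{align}
Every level $\mu$ used in the epoch thus satisfies $2^\mu\le X^{1.085}$. In particular $b\le K\log\log X$, which gives the bound on $\nu$.

\textit{i)} \textbf{Large noise.} Let $\Xi>X^{0.1}$. By \eqref{eq:wait}, Lemma \ref{Round}(a) and \eqref{eq:Z}, the quantities $Y_\nu$ and $H_s$, $s<\nu$, are at most
$$(\log X)^K(X^{1.085}+\Xi)\le X^{0.99}\,\Xi.$$

\textit{ii)} \textbf{Small noise.} Let $\Xi\le X^{0.1}$. We claim that
\begin{align}\max_{s<\nu}H_s\le KX(\log X)^{\theta^*+2\epsilon},\qquad \max\{|x^+_{\nu-1}|,|x^+_\nu|\}\le KX(\log X)^{\epsilon-2}. \label{eq:clean}\end{align}
This suffices. Indeed, \eqref{eq:Z} then gives $Z_{\nu-1}\le X(\log X)^K$, and one more application gives $Z_\nu\le X/\log X$. Also, $\theta^*+2\epsilon<\theta-\epsilon$ and $\epsilon\le1/4$.

For the test blocks, the bound on $H_s$ follows from \eqref{eq:wait}. For the rest of \eqref{eq:clean} there are three cases.

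\emph{Case 1: no test is passed.} Then $\nu=\nu_0$. We show that $|x^+_0|<X^{1/2}$. Suppose otherwise, and use \eqref{eq:dist} to choose $j$ with $|P_jx^+_0|\ge|x_0^+|/K_P$. Since $P_jF^s=D_j^{sT}P_j$ on $E^+$, \eqref{eq:wait} gives, for all $s<\nu_0$ and all sensors $i$,
$$|z^j_s|\ge\frac{|x^+_0|}{K\log X},\qquad |z^i_s|\le K|x^+_0|\log X\le|x^+_0|^{1.005}.$$
Let $c^*$ be the least $c$ with $2^{\mu_c}\ge|x^+_0|^{1.005}$. Then $0<c^*\le\log_{1.05}\log X$, and $\kappa(z^j_s)\ge c^*$ for all $s<\nu_0$. Hence $c^j_{s+1}\ge\min\{c^*,c^j_s+L\}$, and so $c^j_{\nu_0-1}\ge c^*$.

The level of test $\nu_0-1$ therefore satisfies $2^\mu\ge|x^+_0|^{1.005}\ge X^{1/2}$. As $\Xi\le X^{0.1}\le2^{\mu/4}$, the command is read correctly, and this test is passed. That is a contradiction. So $|x^+_0|<X^{1/2}$, and $|x_s^+|\le X^{0.6}$ for all $s\le\nu$.

\emph{Case 2: test $s_0$ is passed and $2^{\mu/4}<X^{0.1}$.} By \eqref{eq:read}, the level read by each sensor satisfies $2^{\hat\mu}\le16X^{0.4}$. Passing the test then implies $|x^+_{s_0}|\le KX^{0.4}$, by \eqref{eq:dist}. Lemma \ref{Round}(a) bounds $|x^+_\nu|$, and $H_s$ for $s_0\le s<\nu$, by $X^{1/2}$.

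\emph{Case 3: test $s_0$ is passed and $2^{\mu/4}\ge X^{0.1}$.} Lemma \ref{Round}(b) applies. By \eqref{eq:wait}, $2^k\le KX(\log X)^\epsilon$. Since $\mu/2\le k\le\mu$, we have $0.2\log X\le k\le1.085\log X$. This gives \eqref{eq:clean}. \done

\textbf{Proof of Lemma \ref{Drift}:} Put $\bar H=\max_{s<\nu}H_s$. For $r,r'\ge2$,
$$\psi(r+r')\le K(\psi(r)+\psi(r')),\qquad \psi(rr')\le K\psi(r)\psi(r').$$
Moreover, $\E[\psi(\Xi)^p]\le(\nu_1+1)\E[\psi(\xi_0)^p]$. Lemma \ref{Epoch} therefore yields
$$\E[\psi(Y_\nu)^p+\bar H^p\mid\Phi_0]\le K(\log X)^{-\epsilon p}\psi(X)^p.$$
Choose $\lambda\in(1,2^{p/2}]$ with $K_1\log\lambda\le\epsilon p/4$. Then $\nu_1\lambda^{\nu_1}\le K(\log X)^{\epsilon p/2}$. By \eqref{eq:stable}, for $s\le\nu$,
$$|x^-_s|^p\le2^p4^{-sp}|x^-_0|^p+K\bar H^p.$$
Since $\nu\ge1$, we have $\lambda^\nu2^p4^{-\nu p}\le2^{-p/2}$. For $\gamma\le1$, the left side of \eqref{eq:drift} is thus at most
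$$(2^{-p/2}+K\gamma)|x^-_0|^p+K(\log X)^{-\epsilon p/2}\psi(X)^p.$$
Take $\gamma$ small and $X_*$ large, so that both coefficients are at most $2^{-p/4}$. The bound becomes $2^{-p/4}W(\Phi_0)+K_0$ with $K_0=\psi(X_*)^p$. This proves \eqref{eq:drift} for every $K_2\ge K_0/(1-2^{-p/4})$. \done

\textbf{Proof of Lemma \ref{Small}:} Let $\xi_s'\le\xi_s$ be defined like $\xi_s$, but without the last plant noise of the block. It still bounds the errors in $z^j_s$ and $a^j_s$. Take $\mu_0$ so large that $\Prob(\xi'_s\le2^{\mu_0/4})>0$. Call block $s$ \emph{quiet} if $\xi'_s\le2^{\mu_0/4}$ and $|x_{(s+1)T}|\le1$.

Write $x_{(s+1)T}=x^\circ+w_{(s+1)T-1}$. The last term is independent of $x^\circ$, of $\xi'_s$ and of the updated memories. On $\{\xi'_s\le2^{\mu_0/4}\}$, the vector $x^\circ$ is bounded in terms of $|x_{sT}|$ and the level of the command. Now use the density hypothesis. For every Borel subset $\mathcal A$ of the unit ball, the block is quiet and ends in $\mathcal A$ with probability at least a positive constant times the Lebesgue measure of $\mathcal A$. The constant is uniform over states with bounded $|x_{sT}|$ and bounded level.

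Start in $\mathcal C$ and consider a run of quiet blocks. After the first one, the registers are bounded uniformly over $\mathcal C$. In all later blocks $|z^j_s|\le2^{\mu_0/2}$, so every positive register decreases by one per block. The levels stay bounded, so any round that begins has bounded length. Once all registers are zero, no test is passed, and each test stores $k_j=\lceil\mu_0/2\rceil$.

Hence, after a number of quiet blocks that is bounded uniformly over $\mathcal C$, the memories reach one fixed configuration and stay there. Let $\varphi$ be Lebesgue measure on the unit ball times the point mass at this configuration. It is carried by $\mathcal C$ for large $K_2$, and the minorization follows. \done

\subsection{A Result on Markov Chains}

We use the following consequence of \cite[Theorems 15.0.1 and 15.4.1]{MeynT}. The terms irreducible, aperiodic and small are as in that book.

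\begin{thm}\label{MT}
Let $\{\Phi_s\}$ be an irreducible aperiodic Markov chain, let $\mathcal C$ be a small set, and let $f\ge1$ and $\lambda>1$. Suppose that
$$U(\phi)=\E\Big[\sum_{s<\tau_{\mathcal C}}\lambda^sf(\Phi_s)\ \Big|\ \Phi_0=\phi\Big]$$
is bounded on $\mathcal C$. Then the chain has a unique invariant distribution $\pi$, and $\int f\,d\pi<\infty$. There are $K<\infty$ and $\lambda_1>1$ such that, whenever $U(\phi)<\infty$,
$$\sup_{|g|\le f}\Big|\E[g(\Phi_s)\mid\Phi_0=\phi]-\int g\,d\pi\Big|\le K\lambda_1^{-s}U(\phi).$$
\end{thm}

\end{document}
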